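\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lie}{\mathcal L}

\begin{document}
\title{Normal forms for Lorentzian and pseudo-Riemannian metrics with a closed
conformal Killing--Yano tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, near almost every point, all Lorentzian metrics on $M^{n\ge4}$ with a closed
conformal Killing--Yano 2-form, and all metrics of any signature with a principal one.
This extends the Riemannian classification of Houri, Oota, Yasui and of Krtou\v s, Frolov,
Kubiz\v n\'ak. As a corollary, a Lorentzian Einstein metric with a principal tensor belongs
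to the Kerr--NUT--(A)dS family or to one explicit Ricci-flat family.
\end{abstract}

\section{Introduction}
\subsection{Definitions and results}

Let $(M^n,g)$ be a smooth pseudo-Riemannian manifold. For vectors $X,Y$ we define
endomorphisms by
$$
(X\wedge Y)W=g(Y,W)X-g(X,W)Y,\qquad (X\odot Y)W=g(Y,W)X+g(X,W)Y .
$$
A skew-adjoint $(1,1)$-tensor $h$ is a \emph{closed conformal Killing--Yano (CCKY) tensor}
if, for some vector field $\xi$,
\begin{equation}\label{basic}
\nabla_Xh=X\wedge\xi\quad\text{for all }X.
\end{equation}
We put $\omega=g(h\,\cdot,\cdot)$ and $Q=h^2$. The tensor is \emph{principal} if it has
$[n/2]$ functionally independent eigenvalues.

A point is \emph{regular} if it has a neighbourhood in which the rank of $h$ and the number
of its distinct eigenvalues are constant, and in which every nonconstant eigenvalue
$\lambda$ has $d\lambda\neq0$, with $g(d\lambda,d\lambda)$ vanishing everywhere or nowhere.
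Regular points form an open dense set.

A \emph{core} is a solution $(M_0,g_0,h_0,Z)$ of \eqref{basic}, with $Z$ in the role of
$\xi$, such that $h_0$ has constant eigenvalues and $Z$ is a Killing field. Dimensions $0$
and $1$ are allowed. We will see that $h_0Z=0$ and that the 2-forms
$g_0(h_0^{2a+1}\cdot,\cdot)$, $a\ge0$, are closed.

Our normal form is built from a core and $2\ell$ further coordinates
$\rho_1,\dots,\rho_\ell,\psi_0,\dots,\psi_{\ell-1}$. The $\psi_a$ are real. The $\rho_i$ are
real or come in complex conjugate pairs; they are distinct, nonzero, and different from the
eigenvalues of $Q_0=h_0^2$. Put
$$
p(s)=\prod_{i}(s-\rho_i),\qquad p_i(s)=\frac{p(s)}{s-\rho_i},\qquad
r(s)=\frac{p(s)-p(0)}{s},\qquad w_i=p_i(\rho_i).
$$
Choose 1-forms $\alpha^a$ on $M_0$ and define $\theta^a$ by
\begin{equation}\label{theta}
\theta^a=d\psi_a+\alpha^a,\qquad d\alpha^a=-2g_0(h_0^{2a+1}\cdot,\cdot),\qquad 0\le a<\ell .
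\end{equation}
For a polynomial $q=\sum_{a<\ell}q_as^a$ write $\theta[q]=\sum q_a\theta^a$. With $\pi$ the
projection to $M_0$, set $\tau_i=\theta[p_i]$, $\Pi=d\pi+\theta[r]\otimes Z/p(0)$, and
\begin{equation}\label{nf}
g=\sum_i g_i+g_0\bigl(p(Q_0)\Pi\,\cdot,\Pi\,\cdot\bigr),\qquad
\omega=\frac12\sum_i d\rho_i\wedge\tau_i+g_0\bigl(p(Q_0)h_0\Pi\,\cdot,\Pi\,\cdot\bigr).
\end{equation}
Each block $g_i$ is either \emph{ordinary} or \emph{null}, that is, respectively,
\begin{equation}\label{blocks}
g_i=\frac{F_i(\rho_i)}{w_i}\,\tau_i^2-\frac{w_i}{4\rho_iF_i(\rho_i)}\,d\rho_i^2
\qquad\text{or}\qquad g_i=2\tau_i\,d\lambda_i,\quad\lambda_i^2=\rho_i .
\end{equation}
Here $F_i$ is a nowhere vanishing function of one variable; for a null block we put
$F_i=0$. If $\rho_i$ is real, so are $F_i$ and $\lambda_i$. Otherwise $F_i$ is holomorphic,
and conjugate variables have conjugate blocks.

\begin{Th}\label{thm1}
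Let $h$ be a CCKY tensor of a metric $g$ of arbitrary signature. Near every regular point
where $\operatorname{rank}h\ge4$, the pair $(g,\omega)$ is given by
\eqref{theta}--\eqref{blocks} for some core and some $\ell\ge0$. Conversely, these formulas
always define a CCKY tensor, with nonconstant eigenvalues $\pm\sqrt{\rho_i}$.
\end{Th}

For a principal tensor and $n\ge4$ the core is a point or a line, so Theorem~\ref{thm1} is
already a complete list in every signature. Other cores split further.

\begin{Th}\label{thm2}
Locally, the cores are exactly the following. One has $M_0=B\times N$, where $(B,g_B)$
carries a parallel invertible skew-adjoint tensor $h_B$, and $(N,g_N,h_N,Z)$ is a core with
nilpotent $h_N$. The metric is
$$
g_0=g_B+g_N(\Pi_N\cdot,\Pi_N\cdot),\qquad \Pi_N=d\pi_N+\beta\otimes Z,
$$
where $\beta$ is a 1-form on $B$ with $d\beta=-2g_B(h_B^{-1}\cdot,\cdot)$. The tensor $h_0$
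equals $h_B$ on $\ker\Pi_N\cong TB$ and $h_N$ on $TN$. If $\dim N\ge2$, then $g_N(Z,Z)=0$.
\end{Th}

In Lorentzian signature all ingredients can be listed, with no assumption on $h$.

\begin{Th}\label{thm3}
Let $g$ be Lorentzian, $n\ge4$, and let $h$ be a CCKY tensor. Near a regular point where
$h\ne0$, one of the following holds. Conversely, each case gives a CCKY tensor.
\begin{itemize}
\item[(a)] $g=g_\Sigma+f^2g'$ is a warped product over a surface $\Sigma$, and
$\omega=f\operatorname{vol}_\Sigma$.
\item[(b)] For some functions $\Phi>0$, $H$ and a positive definite matrix $\gamma$,
\begin{equation}\label{wave}
g=dx^2+\Phi(u,x)^2\bigl(2\,du\,dv+H(u,x,y)\,du^2+\gamma_{jk}(u,y)\,dy^jdy^k\bigr),\qquad
h=\partial_v\wedge\partial_x .
\end{equation}
\item[(c)] $(g,h)$ is given by Theorems \ref{thm1} and \ref{thm2} with real $\rho_i$. The
manifold $B$ is a product of definite K\"ahler manifolds, on which $h_B$ is a constant
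multiple of the complex structure, and of at most one Lorentzian surface. The core $N$ is
\begin{itemize}
\item a line with a (possibly zero) Killing field, or
\item a manifold with $h_N=0$ and $Z=0$, or
\item \eqref{wave} in dimension $\ge3$, with $\Phi=e^{-\varepsilon x}$,
$Z=\varepsilon\partial_v$ and $\varepsilon\in\mathbb R$, up to changing the signs of $g_N$
and $Z$ together.
\end{itemize}
The data are such that the total metric is Lorentzian.
\end{itemize}
\end{Th}

For Riemannian metrics the classification is due to Houri, Oota and Yasui
\cite{HOY1,HOY2} and to Krtou\v s, Frolov and Kubiz\v n\'ak \cite{KFK}. There
$\rho_i=-x_i^2$, all blocks are ordinary, and $h_N=0$. Their proofs use an orthonormal frame
that block-diagonalises $h$ and contains the normalised gradients of the eigenvalues. In
indefinite signature $h$ may have Jordan blocks and the gradients may be null, so such a
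frame need not exist.

We start instead from an idea of Bolsinov, Kiosak and Matveev \cite{BKM}. They write the
integrability condition for geodesically equivalent metrics as $[R(x),a]=[x,b]$, which says
that the curvature $R$ is a \emph{sectional operator} on $so(g)$. They then use the
self-adjointness of $R$ to eliminate it, and obtain a matrix identity that can be analysed
without normal forms. Applied to \eqref{basic}, this elimination shows that $\xi$ is a
Killing field, whatever the Jordan type of $h$. From $\xi$ we obtain further Killing fields,
which exclude Jordan blocks with nonconstant eigenvalues and supply the coordinates.

\begin{Rem}
The results have the following limits.
\begin{itemize}
\item The rank assumption in Theorem \ref{thm1} is needed. In cases (a) and (b) the field
$\xi$ is in general not Killing, while for \eqref{nf} it is.
\item If the index and the coindex of $g$ are both at least two, we do not give coordinates
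for all factors $B$ and $N$, nor do we list the tensors of rank two. For metrics with
parallel endomorphisms see \cite{Boubel}.
\item Non-regular points, such as horizons and axes, are not treated.
\end{itemize}
\end{Rem}

\subsection{Motivation}

The principal tensor is the hidden symmetry responsible for the integrability of geodesics
and the separability of field equations around rotating black holes \cite{FKK17}. The
Kerr--NUT--(A)dS metrics of \cite{CLP} are usually described as the only Einstein metrics
with this symmetry. The proofs, however, concern Riemannian signature. Frolov, Krtou\v s and
Kubiz\v n\'ak \cite{FKK18} showed that the signature matters, by constructing Lorentzian
metrics with a principal tensor one of whose eigenvalues has a null gradient. To our
knowledge, the problem of finding all such metrics has remained open. Theorem~\ref{thm1}
solves it, and the Einstein equation can then be integrated.

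\begin{Th}\label{thm4}
Let $n\ge4$, and let $g$ be given by \eqref{nf} with $\ell=[n/2]$, in any signature. For odd
$n$ put $\kappa=g_0(Z,Z)$. Then $\Ric=\Lambda g$ if and only if there are constants $m_i$ and
a polynomial $P(s)=\frac{\Lambda}{n-1}s^\ell+(\text{lower terms})$ such that, for all $i$,
$$
F_i=P(\rho_i)+m_i\sqrt{\rho_i}\quad(n\text{ even}),\qquad
F_i=P(\rho_i)+m_i+\kappa/\rho_i\quad(n\text{ odd}).
$$
\end{Th}

The metrics of Theorem \ref{thm4} with only ordinary blocks make up the Kerr--NUT--(A)dS
family; we include all its real forms and the value $\kappa=0$. If one $F_i$ vanishes
identically, then $P=0$ for even $n$, while for odd $n$ the polynomial $P$ is constant and
$\kappa=0$. A Lorentzian metric has at most one null block. This gives

\begin{Cor}
Near a regular point, a Lorentzian Einstein metric of dimension $n\ge4$ with a principal
tensor belongs to the Kerr--NUT--(A)dS family, with one exception. In the exceptional case
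the metric is Ricci-flat and has exactly one null block. The other blocks have
$F_j=m_j\sqrt{\rho_j}$ if $n$ is even, and $F_j=m_j$ with $\kappa=0$ if $n$ is odd.
\end{Cor}

\subsection{History}

In dimension four, a CCKY tensor is dual to a Killing--Yano 2-form. Spacetimes with such a
form were described by Dietz and R\"udiger \cite{DR} and by Taxiarchis \cite{Tax}. In higher
dimensions, the principal tensor of the metrics of \cite{CLP} was found in \cite{KF}, and
their curvature was computed in \cite{HHOY}. Riemannian uniqueness was proved in \cite{HOY1}
under extra assumptions on $\xi$, which were removed in \cite{KFK}. Degenerate tensors were
treated in \cite{HOY2}. Thus the ordinary blocks and the K\"ahler factors are known, and null
eigenvalues appear in \cite{FKK18}. Our contribution is the proof that the lists are
complete in indefinite signature, together with the construction over an arbitrary core.

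The Killing fields $K(s)$ used below are, in the Riemannian case, those of
\cite{HOY1,KFK}. The way they exclude multiple eigenvalues is borrowed from K\"ahler geometry
\cite{ACG,BMR}, and \eqref{nf} is an analogue of the c-projective normal form of \cite{BMR}.
Sectional operators go back to Manakov and to Mishchenko and Fomenko; see \cite{BKM}.

\section{Proof}
\subsection{Schema of the proof}

In Section \ref{killing} we show that $\xi$ is a Killing field. In Section \ref{simple} we
deduce that nonconstant eigenvalues are simple. In Sections \ref{main} and \ref{lemmas} we
rewrite \eqref{basic} in terms of Lie derivatives and brackets, which proves both directions
of Theorem~\ref{thm1}. Theorems \ref{thm2} and \ref{thm3} follow in Sections \ref{cores} and
\ref{lorentz}, and Theorem \ref{thm4} in Section \ref{einstein}. All arguments are local.
Tangent spaces are complexified when necessary.

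\subsection{What we will use in the proof}

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and write $R(X\wedge Y)=R(X,Y)$. Then $R$
is an operator on $so(g)$, self-adjoint for the form $\tr(xy)$. A Killing field $K$ is
determined by its 1-jet at a point, and $\nabla_X\nabla K=R(X,K)$.

For an endomorphism field $T$ put $(\dv T)(W)=\tr(X\mapsto(\nabla_XT)W)$. Equation
\eqref{basic} gives $d\omega=0$ and $\dv h=(n-1)g(\xi,\cdot)$, hence $\dv\xi=0$ for $n\ge2$.
With $s=t^2$, it also gives
\begin{equation}\label{det}
\nabla_XQ=\xi\odot hX-X\odot h\xi,\qquad \grad\log\det(t-h)=2h(s-Q)^{-1}\xi .
\end{equation}
The second formula follows from $X\log\det(t-h)=-\tr\bigl((t-h)^{-1}X\wedge\xi\bigr)$.

Suppose $TM=E\oplus E^\perp$ is an $h$-invariant splitting and $h$ has disjoint spectra on
the summands. Put $\Sigma_XY=(\nabla_XY)^\perp$ for sections $Y$ of $E$. The block
$E\to E^\perp$ of $\nabla_Xh$ is $\Sigma_Xh-h\Sigma_X$. Since the spectra are disjoint,
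\emph{this block determines $\Sigma_X$}. The diagonal blocks of $\nabla_Xh$ are the
derivatives of $h|_E$ and $h|_{E^\perp}$ for the projected connections. For sections $X,Y$
of $E$ and $V,W$ of $E^\perp$,
\begin{equation}\label{koszul}
\begin{aligned}
2g(\nabla_XY,V)&=-(\Lie_Vg)(X,Y)+g([X,Y],V),\\
2g(\nabla_VX,W)&=(\Lie_Xg)(V,W)-g([V,W],X).
\end{aligned}
\end{equation}
For arbitrary vector fields,
\begin{equation}\label{lie}
(\Lie_Xh)V=(\nabla_Xh)V-\nabla_{hV}X+h\nabla_VX .
\end{equation}

In Lorentzian signature we need two standard facts. First, a skew-adjoint operator is an
orthogonal sum of a zero operator, rotations of spacelike planes, and at most one further
block. This block is a boost of a timelike plane, or $k\wedge e$ with $k$ null and
$e\perp k$ a unit vector. Second, a metric with a parallel null field $k=\grad u$ is locally
$2\,du\,dv+\gamma_{jk}(u,y)dy^jdy^k$ with $k=\partial_v$ (Brinkmann coordinates).

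\subsection{If $h$ has rank at least four, then $\xi$ is a Killing field}\label{killing}

\begin{Lemma}\label{L1}
Where $\operatorname{rank}h\ge4$, the tensor $A=\nabla\xi$ is skew-adjoint and commutes with
$h$. Moreover,
\begin{equation}\label{sect}
[R(x),h]=[x,A],\qquad R([h,x])=[A,x]\qquad\text{for all }x\in so(g).
\end{equation}
\end{Lemma}

\begin{proof}
Write $\nabla\xi=A+S$ with $A$ skew-adjoint and $S$ self-adjoint, so that $\tr S=0$. Let
$\{\,,\}$ denote the anticommutator. The Ricci identity for \eqref{basic} reads
$[R(X,Y),h]=Y\wedge\nabla_X\xi-X\wedge\nabla_Y\xi$. This identity and its adjoint are
\begin{equation}\label{two}
[h,R(x)]=[A,x]+\{S,x\},\qquad R([h,x])=[A,x]-\{S,x\}.
\end{equation}
Following \cite{BKM}, we compute $[h,R([h,x])]$ from each of them. The curvature drops out:
$$
\{S,[h,x]\}+[h,\{S,x\}]=[[h,A],x].
$$
The left-hand side equals $[\{S,h\},x]+2(hxS-Sxh)$. Putting $x=h$ in the second identity of
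\eqref{two} gives $[h,A]=-\{S,h\}$. Hence $hxS-Sxh=[T,x]$ with $T=[h,A]=-\{S,h\}$. For
$x=X\wedge Y$ this is the identity of bivectors
$$
hX\wedge SY+SX\wedge hY=TX\wedge Y+X\wedge TY .
$$
Contract $X$ with the first index of the bivector. As $h,S,T$ are trace-free, we get
$-\{h,S\}=(n-2)T$, that is, $(n-3)T=0$. So $T=0$, and $hX\wedge SY=hY\wedge SX$.

Exterior multiplication by $hY$ gives $hX\wedge hY\wedge SY=0$ for all $X,Y$. The image of
$h$ has dimension greater than two, so $hY\wedge SY=0$. If $hY\ne0$, then $SY$ is a multiple
of $hY$, and therefore $g(SY,Y)=0$. Such $Y$ are dense, so $S=0$.
\end{proof}

\subsection{Nonconstant eigenvalues are simple}\label{simple}

Work near a regular point. Let $\rho_1,\dots,\rho_\ell$ be the distinct nonconstant
eigenvalues of $Q$. They are nonzero, because the number of distinct eigenvalues of $h$ is
constant. Let $E_i$ be their generalised eigenspaces, $\dim E_i=2\mu_i$, and let
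$C=(\bigoplus E_i)^\perp$. Write $\xi=\sum\xi_i+\xi_0$ accordingly, and put
$p(s)=\prod(s-\rho_i)^{\mu_i}$. By \eqref{det},
$$
\grad\log p(s)=-\sum_i\frac{\mu_i\grad\rho_i}{s-\rho_i}=2h(s-Q)^{-1}\xi .
$$
Comparing the poles in $s$, we obtain
\begin{equation}\label{eig}
Q\xi_i=\rho_i\xi_i,\qquad \mu_i\grad\rho_i=-2h\xi_i,\qquad h\xi_0=0 .
\end{equation}
In particular $\xi_i\ne0$, and the $d\rho_i$ are linearly independent.

No assumption on the rank was used so far. For a core, \eqref{eig} says $h_0Z=0$. Then
$\nabla_Xh_0^{2a+1}=Q_0^aX\wedge Z$, so $g_0(h_0^{2a+1}\cdot,\cdot)$ is closed. Also
$\Lie_Zh_0=0$, since $Z$ is Killing and lies in the kernel of the closed form
$g_0(h_0\cdot,\cdot)$.

\begin{Lemma}\label{L2}
Let $\operatorname{rank}h\ge4$. Then all $\mu_i=1$. The fields
\begin{equation}\label{K}
K(s)=p(s)(s-Q)^{-1}\xi=\sum_i\frac{p(s)}{s-\rho_i}\,\xi_i+\frac{p(s)}{s}\,\xi_0,\qquad s\ne0,
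\end{equation}
commute and preserve $g$ and $h$.
\end{Lemma}

\begin{proof}
Let $s$ be outside the spectrum of $Q$, and let $\eta=(s-Q)^{-1}\xi$. From \eqref{det} and
$g(h\xi,\eta)=0$ we get
$$
\nabla_X\eta=-g(X,h\eta)\eta-g(X,\eta)h\eta+(s-Q)^{-1}\bigl(g(\xi,\eta)h+A\bigr)X .
$$
Since $\grad p(s)=2p(s)h\eta$, it follows that
$$
\nabla K(s)=p(s)\Bigl(\eta\wedge h\eta+(s-Q)^{-1}\bigl(g(\xi,\eta)h+A\bigr)\Bigr).
$$
This is skew-adjoint by Lemma \ref{L1}. As $sK(s)$ is polynomial in $s$, every $K(s)$ is
Killing. The form $\omega(K(s),\cdot)=\frac12dp(s)$ is closed, so $K(s)$ preserves $\omega$.
Hence it preserves $h$, $\xi$ and all $K(s')$.

Suppose $\mu_i\ge2$. Fix a point and let $s$ be the value of $\rho_i$ there. Then
$K(s)=(s-\rho_i)V$ for a smooth field $V$. At our point $K(s)=0$, and $\nabla K(s)$ is
skew-adjoint of rank at most one, hence zero. So $K(s)\equiv0$ nearby. But its
$E_i$-component is nonzero at nearby points with $\rho_i\ne s$, a contradiction.
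\end{proof}

\subsection{Main step of the proof of Theorem \ref{thm1}}\label{main}

Consider a metric $g$, a skew-adjoint tensor $h$ and a field $\xi=\sum\xi_i+\xi_0$ with the
following properties.
\begin{itemize}
\item[$(*)$] There is an orthogonal $h$-invariant splitting
$TM=E_1\oplus\dots\oplus E_\ell\oplus C$ with $\dim E_i=2$ and $Q=\rho_i$ on $E_i$. The
$\rho_i$ are distinct, nonzero, and not eigenvalues of $Q|_C$. Moreover
$\grad\rho_i=-2h\xi_i$ and $h\xi_0=0$.
\end{itemize}
Denote by $\pi_i,\pi_C$ the projections and by ${}^\perp$ the component in $E_i^\perp$. Put
$G_i=(\rho_i-Q)^{-1}$ on $E_i^\perp$, and define $p,p_i,r,w_i$ as in the introduction. We
deduce the theorem from two lemmas, proved in Section \ref{lemmas}.

\begin{Lemma}\label{L3}
Under $(*)$, equation \eqref{basic} is equivalent to the following tensorial conditions.
For every $i$ and all sections $X,Y$ of $E_i$ and $V,W$ of $E_i^\perp$,
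\begin{align}
(\Lie_Vg)(X,Y)&=V(\log w_i)\,g(X,Y),\label{cA}\\
[X,Y]^\perp&=2\omega(X,Y)\,G_i\xi^\perp,\label{cB}\\
(\Lie_Xg)(V,W)&=X(\rho_i)\,g(G_iV,W),\label{cC}\\
\pi_i[V,W]&=-2\omega(G_iV,W)\,\xi_i;\label{cD}
\end{align}
and for all sections $X$ of $E_i$ and $V,W$ of $C$,
\begin{align}
\pi_C(\Lie_Xh)W&=0,\label{cE}\\
\pi_C(\nabla_Vh)W&=(V\wedge\xi_0)W.\label{cF}
\end{align}
Moreover, these conditions imply that $\nabla_VX\in E_i\oplus E_j$ for $X$ in $E_i$ and $V$
in $E_j$, $j\ne i$.
\end{Lemma}

\begin{Lemma}\label{L4}
Let $(g,\omega)$ be given by \eqref{theta}--\eqref{blocks}, where we only assume that $h_0$
is skew-adjoint and $h_0Z=0$. Let $C$ be the common kernel of all $d\rho_i$ and $\theta^a$,
and let $\xi_0\in C$ be the lift of $Z/p(0)$. Then \eqref{cF} holds if and only if
$(g_0,h_0,Z)$ satisfies \eqref{basic}.
\end{Lemma}

\paragraph{Every solution has the normal form.}
By Lemma \ref{L2} and \eqref{eig}, $(*)$ holds. If $\ell=0$, then $M$ is itself a core. Let
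$\ell\ge1$ and expand
$$
K(s)=\sum_{a=0}^{\ell-1}s^aK_a+\frac{Z}{s},\qquad Z=p(0)\xi_0 .
$$
The $K_a$ and $Z$ are real commuting fields preserving $g$ and $h$. Put
$k_i=K(\rho_i)=w_i\xi_i$. This field spans $E_i\cap\ker d\rho_i$. On $E_i$ consider the form
$b_i=g/w_i$, and put $F_i=b_i(k_i,k_i)$.

For a section $V$ of $E_i^\perp$, the formula $\delta_VX=\pi_i[V,X]$ defines a derivation on
sections of $E_i$. It preserves $b_i$ by \eqref{cA}, and it preserves $d\rho_i$ because
$V(\rho_i)=0$. Also $\delta_Vk_i=0$, because $V(\rho_i)=0$ and each $K(s)$ preserves
$E_i^\perp$. Hence $V(F_i)=0$. Since $F_i$ is invariant under all $K(s)$, also $k_i(F_i)=0$.
So $dF_i$ is proportional to $d\rho_i$. Thus $F_i$ is a function of $\rho_i$, holomorphic if
$\rho_i$ is not real.

We have $g(d\rho_i,d\rho_i)=-4\rho_iF_i/w_i$, so $F_i$ vanishes nowhere or everywhere. Let
$n_i$ be the unique section of $E_i$ with $n_i(\rho_i)=1$ that is orthogonal to $k_i$ in the
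first case and null in the second. It commutes with all $K(s)$, since these preserve its
defining conditions. The same conditions give $\delta_Vn_i=0$. Indeed, $\delta_Vn_i=ck_i$ for
a function $c$. Differentiating $b_i(n_i,k_i)=0$, respectively $b_i(n_i,n_i)=0$, we get
$c=0$.

By the last claim of Lemma \ref{L3}, $[n_i,n_j]\in E_i\oplus E_j$. We have just seen that
both components vanish, so $[n_i,n_j]=0$. For a section $W$ of $C$, the bracket $[n_i,W]$ has
no $E_i$-component for the same reason, and no $E_j$-component by \eqref{cD}. So $n_i$
preserves $C$. By \eqref{cE} it preserves $h_0=h|_C$. By \eqref{cC} and
$n_i\bigl(p(s)\bigr)=p(s)/(\rho_i-s)$, it preserves
$$
g_0=g\bigl(p(Q)^{-1}\cdot,\cdot\bigr)\big|_C .
$$

The $2\ell$ commuting fields $n_i,K_a$ are independent and span a complement to $C$. Choose a
transversal $M_0$ to them inside a level set of $(\rho_1,\dots,\rho_\ell)$. Their flows give
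coordinates in which $n_i=\partial_{\rho_i}$ and $K_a=\partial_{\psi_a}$; for non-real
$\rho_i$ we use the real and imaginary parts of $n_i$. The objects $g_0,h_0,Z$ are invariant
and descend to $M_0$, where $Z$ is Killing for $g_0$.

Let $\theta^a$ be the 1-form vanishing on $C$ and on all $n_i$, with
$\theta^a(K_b)=\delta^a_b$. It is invariant, so $\theta^a=d\psi_a+\alpha^a$ with $\alpha^a$ a
form on $M_0$. We have $\theta^a(k_i)=\rho_i^a$. For $V,W$ in $C$, \eqref{cD} and partial
fractions give
$$
d\theta^a(V,W)=2\sum_i\frac{\rho_i^a}{w_i}\,\omega(G_iV,W)
=-2\omega\bigl(Q^ap(Q)^{-1}V,W\bigr).
$$
This is \eqref{theta}. Next, $\tau_j(k_i)=w_i\delta_{ij}$ and $r(\rho_i)=-p(0)/\rho_i$, so
$\Pi k_i=0$. Hence $(d\rho_i,\tau_i/w_i)$ is the coframe dual to $(n_i,k_i)$, and $\Pi$
represents $\pi_C$.

Finally, $\grad\rho_i=-2h\xi_i$ means $\omega(n_i,k_i)=w_i/2$. Since $h^2=\rho_i$ on $E_i$,
the Gram determinant of $(n_i,k_i)$ is $-w_i^2/(4\rho_i)$. With our choice of $n_i$ this gives
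\eqref{nf} and \eqref{blocks}; in the null case $\lambda_i$ is defined by
$b_i(n_i,k_i)=1/(2\lambda_i)$. By Lemma~\ref{L4}, $(M_0,g_0,h_0,Z)$ is a core.

\paragraph{The normal form is a solution.}
Let $C$ be as in Lemma \ref{L4}, and let $\widehat W\in C$ denote the lift of a field $W$ on
$M_0$. Put
$$
K(s)=\sum_as^a\partial_{\psi_a}+\widehat Z/s,\qquad k_i=K(\rho_i),\qquad
n_i=\partial_{\rho_i},\qquad E_i=\langle n_i,k_i\rangle,
$$
and $\xi_i=k_i/w_i$, $\xi_0=\widehat Z/p(0)$. The values of $\omega(n_i,k_i)$ and of the Gram
determinant are as above, so $(*)$ holds. Evaluating $\tau_i$ and $\Pi$ on $K(s)$ gives
\eqref{K}. The field $\widehat Z$ preserves $\theta^a$, because $d\alpha^a(Z,\cdot)=0$. Hence
all $K(s)$ preserve $g$ and $h$. The only nonzero brackets among $n_i,k_i,\widehat W$ are
\begin{gather*}
[n_i,k_i]=K'(\rho_i),\qquad [k_i,\widehat W]=\widehat{[Z,W]}/\rho_i,\\
[\widehat V,\widehat W]=\widehat{[V,W]}+2\sum_ag_0(Q_0^ah_0V,W)\,\partial_{\psi_a}.
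\end{gather*}
We check Lemma \ref{L3} on these fields.

Condition \eqref{cA} holds because the Gram matrix of $(n_i,k_i)$ is $w_i$ times a function
of $\rho_i$. By \eqref{K}, $K'(\rho_i)^\perp=w_iG_i\xi^\perp$. This gives \eqref{cB}, and also
\eqref{cD} for the pairs $(n_j,k_j)$. The $E_i$-component of $\partial_{\psi_a}$ is $\xi_i$
times the coefficient of $s^a$ in $p_i$. Thus
$$
\pi_i[\widehat V,\widehat W]=2g_0\bigl(p_i(Q_0)h_0V,W\bigr)\xi_i
=-2\omega(G_i\widehat V,\widehat W)\xi_i .
$$
For the remaining pairs both sides of \eqref{cD} vanish.

For $X=k_i$, conditions \eqref{cC} and \eqref{cE} hold because $K(s)$ preserves $g,h$ and
$d\rho_i$ vanishes on $E_i^\perp$. The field $n_i$ commutes with our frame of $E_i^\perp$. So
for $X=n_i$ condition \eqref{cE} is clear, and \eqref{cC} follows from
$n_i(w_j)=w_j/(\rho_i-\rho_j)$ and $n_i(p(Q_0))=p(Q_0)(\rho_i-Q_0)^{-1}$. Condition
\eqref{cF} holds by Lemma~\ref{L4}. Theorem \ref{thm1} is proved. \qed

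\subsection{Proof of Lemmas \ref{L3} and \ref{L4}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{L3}]
We split \eqref{basic} into blocks. Skew-adjoint operators on the plane $E_i$ are multiples
of $h|_{E_i}$. So the block $E_i\to E_i$ can be tested by taking the trace with $h$. This
gives $X(\rho_i)=-2g(h\xi_i,X)$, which holds by $(*)$.

The block $E_i\to E_i^\perp$ reads $\Sigma_Xh-h\Sigma_X=L$, where
$LY=g(\xi,Y)X^\perp-g(X,Y)\xi^\perp$. Its unique solution is $\Sigma_X=G_i(Lh+hL)$. That is,
for $Y$ in $E_i$ and arbitrary $X$,
\begin{equation}\label{sigma}
(\nabla_XY)^\perp=G_i\Bigl(\tfrac12Y(\rho_i)X^\perp+g(\xi,Y)hX^\perp
+\omega(X,Y)\xi^\perp-g(X,Y)h\xi^\perp\Bigr).
\end{equation}
This implies the last claim of the lemma. By $(*)$,
$2G_ih\xi^\perp=(\grad\log w_i)^\perp$. Now separate the symmetric and skew parts in
\eqref{koszul}. For $X\in E_i$, \eqref{sigma} becomes \eqref{cA} and \eqref{cB}. For
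$X\in E_i^\perp$, it becomes \eqref{cC} and \eqref{cD}.

The block $C\to C$ remains. Along $C$ it is \eqref{cF}. For $X$ in $E_i$ it says that
$\pi_C(\nabla_Xh)|_C=0$. By \eqref{sigma}, the operator $W\mapsto\pi_C\nabla_WX$ on $C$
commutes with $h$. So, by \eqref{lie}, this is \eqref{cE}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Fix the values of the $\rho_i$; they are constant along $C$. Identify $C$ with $TM_0$, and
put $u_V=r(Q_0)h_0V$. The formula $\nabla'_VW=\Pi\,\nabla_{\widehat V}\widehat W$ defines a
connection on $M_0$ that preserves $g_1=g_0(p(Q_0)\cdot,\cdot)$. By \eqref{theta} and the
definition of $\Pi$, its torsion is
$$
\Pi[\widehat V,\widehat W]-[V,W]=2g_0(u_V,W)\,\xi_0 .
$$
Hence $D_VW=\nabla'_VW-g_0(u_V,W)\xi_0$ is torsion-free. Using $h_0\xi_0=0$ and
$Q_0r(Q_0)=p(Q_0)-p(0)$, we find
$$
(D_Vh_0)W=(\nabla'_Vh_0)W+g_1(V,W)\xi_0-g_0(V,W)Z .
$$
Since $g_1(\xi_0,\cdot)=g_0(Z,\cdot)$, condition \eqref{cF} is equivalent to
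\begin{equation}\label{D}
(D_Vh_0)W=g_0(Z,W)V-g_0(V,W)Z .
\end{equation}
Any connection satisfying \eqref{D} has $D_VQ_0=Z\odot h_0V$, and hence
$D_V\,p(Q_0)=Z\odot u_V$, where $\odot$ refers to $g_0$. For such a connection, $Dg_0=0$ is
therefore equivalent to
\begin{equation}\label{Dg}
(D_Vg_1)(W,W')=g_0(u_V,W)g_0(Z,W')+g_0(u_V,W')g_0(Z,W).
\end{equation}
In turn, \eqref{Dg} says that $D_VW+g_0(u_V,W)\xi_0$ preserves $g_1$.

If \eqref{cF} holds, our $D$ satisfies \eqref{D} and \eqref{Dg}. So it is the Levi-Civita
connection of $g_0$, and \eqref{D} is \eqref{basic}. Conversely, suppose the Levi-Civita
connection $D^0$ of $g_0$ satisfies \eqref{D}. Then $D^0_VW+g_0(u_V,W)\xi_0$ preserves $g_1$
and has the same torsion as $\nabla'$, so it equals $\nabla'$. Thus $D=D^0$, and \eqref{cF}
holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{cores}

We drop the index $0$. Let $\mathcal N$ be the generalised kernel of $h$, and let
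$\mathcal B=\mathcal N^\perp$. As $hZ=0$, the off-diagonal block of \eqref{basic} has the
unique solution
$$
(\nabla_XY)^{\mathcal B}=-g(Z,Y)\,h^{-1}X^{\mathcal B},\qquad Y\text{ a section of }\mathcal N .
$$
By \eqref{koszul}, this is equivalent to the following three conditions.
\begin{itemize}
\item $\mathcal N$ is integrable, and $g|_{\mathcal B}$ descends to a metric $g_B$ on its
leaf space $B$.
\item The lifts $\widehat V\in\mathcal B$ of fields on $B$ preserve $g|_{\mathcal N}$.
\item $[\widehat V,\widehat W]=\widehat{[V,W]}+2g(h^{-1}\widehat V,\widehat W)Z$.
\end{itemize}
Given these, the $\mathcal B$-block of \eqref{basic} says, by \eqref{lie}, that
$h|_{\mathcal B}$ descends to $B$ and is parallel there. The $\mathcal N$-block says that the
lifts preserve $h|_{\mathcal N}$ and that \eqref{basic} holds on each leaf. All these
conditions are satisfied by the construction in the theorem, where
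$\widehat V=V-\beta(V)Z$, and $Z$ is Killing there. So the construction gives a core.

Conversely, in a core $Z$ preserves $\mathcal B$ and is tangent to the leaves, so it commutes
with the lifts. Choose $\beta$ with $d\beta=-2g_B(h_B^{-1}\cdot,\cdot)$. The map
$V\mapsto\widehat V+\beta(V)Z$ preserves brackets, so it is a flat connection. It preserves
$g|_{\mathcal N}$, $h|_{\mathcal N}$ and $Z$. The corresponding trivialisation $B\times N$
gives the stated formulas.

Finally, on $N$ put $A=\nabla Z$ and differentiate $hZ=0$:
$$
g(Z,Z)X-g(X,Z)Z+hAX=0 .
$$
By \eqref{lie} and $\Lie_Zh=\nabla_Zh=0$, the operator $A$ commutes with $h$. So $hA$ is
nilpotent, and the trace gives $(\dim N-1)\,g(Z,Z)=0$. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{lorentz}

\begin{Lemma}\label{L5}
In Lorentzian signature and dimension $m\ge3$, the nowhere vanishing nilpotent CCKY tensors
are locally exactly those in \eqref{wave}. For them $\xi=\varepsilon\partial_v$ with
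$\varepsilon=-\partial_x\Phi/\Phi$. The field $\xi$ is Killing if and only if $\varepsilon$ is
constant, and then one can take $\Phi=e^{-\varepsilon x}$.
\end{Lemma}

\begin{proof}
Write $h=k\wedge e$ with $k$ null and $e\perp k$ a unit field. By \eqref{eig}, $h\xi=0$. For
$m=3$ this gives $\xi=\varepsilon k$ for a function $\varepsilon$. For $m\ge4$,
differentiating $\omega\wedge\omega=0$ shows that $\xi\in\langle k,e\rangle$, with the same
conclusion. We have $Q=-\frac12k\odot k$, so \eqref{det} and then \eqref{basic} yield
\begin{equation}\label{ke}
\nabla_Xk=-\varepsilon hX,\qquad \nabla_Xe=-\varepsilon\bigl(X-g(e,X)e\bigr)+\sigma(X)k
\end{equation}
for a 1-form $\sigma$. Conversely, \eqref{ke} implies \eqref{basic}.

Thus $k$ is Killing, $dk^\flat=-2\varepsilon\,e^\flat\wedge k^\flat$ and
$de^\flat=\sigma\wedge k^\flat$. The first relation gives $k^\flat=\Phi^2du$. By the second,
$e^\flat$ is closed on the level sets of $u$. After adding a multiple of $k$ to $e$ we may
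assume $e^\flat=dx$. The first relation now gives $\Phi=\Phi(u,x)$ and
$\varepsilon=-\partial_x\Phi/\Phi$. The second shows that $\sigma$ is a multiple of $du$.

In Gaussian coordinates for $x$ we have $e=\partial_x$, $e(u)=0$ and $g=dx^2+g_x$. By
\eqref{ke}, $\partial_xg_x+2\varepsilon g_x$ is a multiple of $du^2$. Hence
$g_x=\Phi^2(\tilde g+H\,du^2)$ with $\tilde g$ independent of $x$. The Killing field $k$
preserves $x$ and $u$. So it is independent of $x$, preserves $\tilde g$ and $H$, and
satisfies $\tilde g(k,\cdot)=du$. It is therefore a parallel null field of $\tilde g$, and
Brinkmann coordinates give \eqref{wave}.

Conversely, for \eqref{wave} the field $k=\partial_v$ is Killing with $k^\flat=\Phi^2du$, and
the Hessian of $x$ is $\frac12\partial_xg$. This gives \eqref{ke}. The field $\varepsilon k$
is Killing only for constant $\varepsilon$. In that case
$\Phi=\Phi_0(u)e^{-\varepsilon x}$, and reparametrising $u$ at the start makes $\Phi_0=1$.
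\end{proof}

Let $\operatorname{rank}h=2$. If $h$ is nilpotent, Lemma \ref{L5} gives case (b). Otherwise
$(*)$ holds with $\ell=1$ and $C=\ker h$, by \eqref{det}; here $\rho_1$ may be constant.
Condition \eqref{cE} is automatic. Since $\dim C\ge2$, condition \eqref{cF} means $\xi_0=0$.
Then \eqref{cA}--\eqref{cD} say that $E_1$ and $C$ are integrable, that $g|_{E_1}$ is
invariant along $C$, and that $g|_C/\rho_1$ is invariant along $E_1$. This is equivalent to
case (a), with $f^2=|\rho_1|$.

Let $\operatorname{rank}h\ge4$, and apply Theorems \ref{thm1} and \ref{thm2}. In Lorentzian
signature all eigenvalues of $Q$ are real. Moreover, $h$ is semisimple away from its
generalised kernel and has at most one pair of nonzero real eigenvalues, which are simple.
The eigenspaces of $h_B^2$ are parallel and nondegenerate, so the local de Rham--Wu theorem
splits $B$ as stated.

The forms $g_N(p(th_N^2)\cdot,\cdot)$, $0\le t\le1$, are all nondegenerate. Hence
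$p(0)g_N$ has the same signature as $g|_{\mathcal N}$, and $\pm g_N$ is Riemannian or
Lorentzian. If $h_N=0$, then $X\wedge Z=0$ for all $X$, so $Z=0$ or $\dim N=1$. If
$h_N\ne0$, Lemma \ref{L5} applies. This is case (c). Its converse is contained in
Theorems \ref{thm1}, \ref{thm2} and Lemma \ref{L5}. \qed

\section{Einstein metrics and sectional operators}\label{einstein}

The identities \eqref{sect} say that $R$ is a sectional operator. They allow us to find the
Ricci tensor without computing the connection, for ordinary and null blocks at once. For
Riemannian metrics the resulting formulas are those of \cite{HHOY}.

Let $n=2\ell+\nu\ge4$ with $\nu\in\{0,1\}$, and put $\kappa=0$ if $\nu=0$. For a collection
$v=(v_1,\dots,v_\ell)$ of functions of one variable write
$\langle v\rangle=\sum_iv_i(\rho_i)/w_i$, and let $\partial_i=\partial_{\rho_i}$. If all $v_i$
equal one polynomial $v$, then, integrating over a large circle,
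$$
\langle v\rangle=\frac1{2\pi\mathrm i}\oint\frac{v(s)\,ds}{p(s)},\qquad
\partial_i\langle v\rangle=\frac1{2\pi\mathrm i}\oint\frac{v(s)\,ds}{p(s)(s-\rho_i)} .
$$
Also $\langle 1/s\rangle=-1/p(0)$. Put
$$
f_i(s)=F_i(s)-\kappa/s,\qquad \phi_i(s)=2sf_i'(s)+(\nu-1)f_i(s).
$$

\begin{Lemma}\label{L6}
The Ricci endomorphism preserves the splitting $\bigoplus E_i\oplus C$. It acts on $E_i$ as
the scalar $\partial_i\langle\phi\rangle$ and, if $\nu=1$, on $C$ as the scalar
$\langle\phi/s\rangle$.
\end{Lemma}

\begin{proof}
Contracting the first identity of \eqref{sect} gives
$$
\Ric(Y,hW)=\tr\bigl(X\mapsto hR(X,Y)W\bigr)+(n-2)\,g(Y,AW).
$$
The right-hand side is skew in $Y,W$. So $\Ric$ commutes with $h$. Being self-adjoint, it is
a scalar on each $E_i$.

Similarly, $A=a_ih$ on $E_i$ for some functions $a_i$, and $A=0$ on $C$. We have
$$
g(\xi,\xi)=\sum_iF_i/w_i+\kappa/p(0)=\langle f\rangle,\qquad
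\grad g(\xi,\xi)=-2A\xi=\sum_ia_i\grad\rho_i .
$$
Hence $a_i=\partial_i\langle f\rangle$.

Let $e\in C$ and $X\in E_i$. Then $X\wedge e=[h,h^{-1}X\wedge e]$, so the second identity of
\eqref{sect} gives $R(X\wedge e)=a_i\,X\wedge e$. Thus the eigenvalue of $\Ric$ on $C$ is
$2\sum a_i=2\langle f'\rangle=\langle\phi/s\rangle$.

For the other eigenvalues we use $\Ric(\xi,\cdot)=\dv A$. Fix a point, and choose one complex
polynomial $f$ having the same 2-jet as $f_i$ at the value of $\rho_i$ there, for every $i$.
Put $J_s=(s-Q)^{-1}$. Up to first order at our point,
$$
A=\frac1{2\pi\mathrm i}\oint f(s)\,\frac{hJ_s}{p(s)}\,ds .
$$
Differentiating $2hJ_s=(t-h)^{-1}-(t+h)^{-1}$ by means of \eqref{basic}, we obtain
$$
\dv(hJ_s)=\bigl(t\tr(t-h)^{-1}-1\bigr)\,g(J_s\xi,\cdot)
=\Bigl(\frac{2sp'(s)}{p(s)}+\nu-1\Bigr)g(J_s\xi,\cdot).
$$
Together with $\grad\log p(s)=2hJ_s\xi$ and $QJ_s^2=sJ_s^2-J_s$, this gives
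$$
\dv\frac{hJ_s}{p(s)}=g\Bigl(\bigl(\nu-3-2s\,\partial_s\bigr)\frac{J_s\xi}{p(s)},\ \cdot\Bigr).
$$
Integrating by parts in $s$, we find
$$
\Ric\xi=\frac1{2\pi\mathrm i}\oint\bigl(2sf'+(\nu-1)f\bigr)\frac{J_s\xi}{p(s)}\,ds .
$$
The $E_i$-component of the right-hand side is $\partial_i\langle\phi\rangle\,\xi_i$, and
$\xi_i\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We have $\langle s^\ell\rangle=\sum\rho_i$ and $\langle s^{\ell-1}\rangle=1$. So the equations
$\partial_i\langle\phi\rangle=\Lambda$ mean that $\langle v\rangle\equiv0$, where
$v_i=\phi_i-\Lambda s^\ell-cs^{\ell-1}$ for some constant $c$.

In this identity the $\rho_i$ may be varied independently; for conjugate pairs this follows
from holomorphy. It says that $v_i(\rho_i)$ is the value at $\rho_i$ of the polynomial of
degree $\le\ell-2$ that interpolates the values $v_j(\rho_j)$, $j\ne i$. Varying $\rho_i$
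shows that $v_i$ is this polynomial. Varying $\rho_j$ then shows that $v_j=v_i$. Hence $\Ric$
equals $\Lambda$ on all $E_i$ if and only if all $\phi_i$ equal one polynomial
$\phi=\Lambda s^\ell+\dotsb$.

For $\nu=0$, the solutions of $2sf_i'-f_i=\phi$ are $f_i=P+m_i\sqrt s$. For $\nu=1$, the
eigenvalue on $C$ is $\Lambda-\phi(0)/p(0)$, so we need in addition $\phi(0)=0$. Then the
solutions of $2sf_i'=\phi$ are $f_i=P+m_i$. In both cases $P$ is an arbitrary polynomial of
the form $\frac\Lambda{n-1}s^\ell+\dotsb$. Since $F_i=f_i+\kappa/s$, the theorem follows.
\end{proof}

\end{document}
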